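\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Learn}{\mathsf{BlocksAndPivots}}
\newcommand{\Reinvest}{\mathsf{Reinvest}}

\title{Sharp Query Bounds for Learning Partitions\\ in Any Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic algorithms that learn a hidden partition of $n$ elements into at most $k$ classes with $r$ rounds of same-set queries. Let $\eps=1/(2^r-1)$. Black, Mazumdar, and Saha (COLT 2025) proved an upper bound of $O(n^{1+\eps}k^{1-\eps})$ queries and a lower bound that is smaller by a factor of $r$. We show that neither bound is tight in general. For all $r+2\le k\le n$, the query complexity is
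\[
\Theta\big(nk+n^{1+\eps}(k-r-1)^{1-\eps}\big),
\]
with absolute implied constants. More precisely, we give a formula for the query complexity with additive error at most $nk$. This determines the leading constant whenever the complexity is $\omega(nk)$. For example, two rounds need $(3\cdot 2^{-5/3}+o(1))\,n^{4/3}(k-3)^{2/3}$ queries for $4\le k=o(n)$.

At the other end of the trade-off, fully adaptive algorithms need exactly $n(k-1)-\binom k2$ queries, a number previously attained in $k-1$ rounds. We attain it \emph{exactly} in $O(\sqrt{\log n})$ rounds, and within a factor $1+\eta$ in $\log\log(2n/k)+O(\sqrt{\log(1/\eta)})$ rounds. Together, these results determine the query complexity within a factor $1\pm\eta$, for every $n$ and $k$, at all but $O(\sqrt{\log(1/\eta)})$ values of $r$. We also obtain tight bounds for strong subset queries of every size.
\end{abstract}

\tableofcontents

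\section{Introduction}

A universe $U$ of $n$ elements is divided into at most $k$ classes by an unknown partition $\cP$. A \emph{same-set query}, or pair query, reveals whether two chosen elements share a class. The task is to recover $\cP$, given $k$. This is the basic model for clustering and entity resolution with human annotators. Each question costs money and each batch of questions costs time, so one wants both few queries and few batches. An \emph{$r$-round algorithm} asks at most $r$ batches, each chosen using the answers to the earlier ones. We write $D_r(n,k)$ for the least worst-case number of queries of a deterministic $r$-round algorithm. Throughout, $2\le k\le n$, logarithms are in base $2$, and $\eps=\eps(r):=1/(2^r-1)$.

With unlimited rounds the answer is known exactly. The algorithm of Reyzin and Srivastava \cite{RS07} uses at most
\[
A(n,k):=n(k-1)-\binom k2=\sum_{i=1}^{k-1}(n-i)
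\]
queries and can be run in $k-1$ rounds. Liu and Mukherjee \cite{LM22} proved that no deterministic algorithm does better.\footnote{Their adversary answers ``no'' whenever the graph of ``no'' answers stays $k$-colorable. At the end this graph has a unique partition into at most $k$ independent sets. So there are $k$ classes and any two of them induce a connected subgraph, which gives $A(n,k)$ edges.} Thus
\begin{equation}\label{eq:adaptive}
D_r(n,k)\ge A(n,k)\ \text{ for all $r$, with equality for } r\ge k-1.
\end{equation}
Note that $nk/4\le n(k-1)/2\le A(n,k)\le nk$.

\paragraph{The trade-off between rounds and queries.}
Black, Mazumdar, and Saha \cite{BMS25} proved that
\begin{equation}\label{eq:BMS}
\Omega\Big(\frac1r\, n^{1+\eps}k^{1-\eps}\Big)\le D_r(n,k)\le 8\,n^{1+\eps}k^{1-\eps},
\end{equation}
where the proof of the lower bound assumes $r\le k-2$. This settles the order of growth for constant $r$, and to our knowledge these are still the best bounds on $D_r(n,k)$. They leave a factor of $r$ open, and for fixed $r$ they do not give the leading constant. We resolve both questions, which takes a stronger adversary and also a better algorithm.

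\paragraph{Saving rounds without extra queries.}
By \eqref{eq:BMS}, $O(\log\log n)$ rounds suffice if one accepts a constant factor more queries than $A(n,k)$. We show that no extra queries at all are needed to bring the number of rounds down to $O(\sqrt{\log n})$.

\paragraph{Organization.}
Section~\ref{sec:results} states the results. Sections~\ref{sec:LB} and~\ref{sec:UB} prove the matching lower and upper bounds. Section~\ref{sec:exact} gives the algorithm that attains $A(n,k)$, and Section~\ref{sec:strong} treats strong subset queries.

\subsection{Results}\label{sec:results}

\subsubsection{Pairwise Queries}

Together with \eqref{eq:adaptive}, our first theorem gives the order of $D_r(n,k)$ for all values of the three parameters.

\begin{theorem}[Tight bound for all parameters]\label{thm:order}
For all $r\ge1$ and $r+2\le k\le n$,
\[
D_r(n,k)=\Theta\Big(nk+n^{1+\frac1{2^r-1}}\,(k-r-1)^{1-\frac1{2^r-1}}\Big),
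\]
where the implied constants are absolute.
\end{theorem}

For $k\ge 2r+2$ this raises the lower bound in \eqref{eq:BMS} by the full factor of $r$. For $k=r+2$ and $n\ge k^{2^r}$ it gives $\Theta(n^{1+\eps})$, so there it is the upper bound that improves by a factor of order $r$.

Theorem~\ref{thm:order} follows from a more precise statement. An \emph{$(r,k)$-schedule} is a sequence of positive integers $a_1,\dots,a_r$ with $a_r=1$ and $a_1+\dots+a_r\le k-2$. Define the weights $w_i:=2^{r-i}/(2^r-1)$ for $1\le i\le r$, which sum to $1$. For real $x\ge0$ let
\begin{equation}\label{eq:F}
F_r(x,k):=\frac12\,x^{1+\eps}\max_{(r,k)\text{-schedules}}\ \prod_{i=1}^r\Big(\frac{a_i}{w_i}\Big)^{w_i}.
\end{equation}
If $k\le r+1$ there is no schedule, and we set $F_r(x,k):=0$. We abbreviate $D_r(n,k)$, $F_r(n,k)$ and $A(n,k)$ to $D_r$, $F_r$ and $A$.

\begin{theorem}[Sharp formula]\label{thm:sharp}
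For all $r\ge1$ and $2\le k\le n$,
\[
F_r(n,k)-\tfrac12\,n(k-1)\ \le\ D_r(n,k)\ \le\ F_r(n,k)+A(n,k).
\]
In particular, $|D_r-F_r|\le A$ and, by \eqref{eq:adaptive}, $\frac13(F_r+A)\le D_r\le F_r+A$.
\end{theorem}

Let $c_r:=\frac12\,\eps^{-\eps}(1-\eps)^{-(1-\eps)}\in[\frac12,1]$, with $c_1=\frac12$. The next lemma, proved in Section~\ref{sec:deferred}, turns Theorem~\ref{thm:sharp} into Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:estimates}
If $\kappa:=k-r-1\ge1$, then for all $x\ge0$,
\[
c_r\,x^{1+\eps}\kappa^{1-\eps}\le F_r(x,k)\le x^{1+\eps}\min\{2\kappa^{1-\eps},\ c_r\,k^{1-\eps}\}.
\]
\end{lemma}

It follows that $D_r=(1+o(1))F_r$ for every fixed $r$ and all $r+2\le k=o(n)$. If also $k\to\infty$, this reads
\[
D_r(n,k)=(c_r+o(1))\,n^{1+\eps}k^{1-\eps}.
\]
For two rounds, $F_2(n,k)=3\cdot2^{-5/3}n^{4/3}(k-3)^{2/3}$ for every $k\ge4$.

Theorem~\ref{thm:sharp} does not give the leading constant once $F_r$ is comparable to $A$. For that range we have a second algorithm.

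\begin{theorem}[The adaptive optimum in few rounds]\label{thm:exact}
There is an absolute constant $C$ such that the following hold for all $2\le k\le n$ and $0<\eta\le\frac12$.
\begin{enumerate}
\item If $r\ge\log\log n+C\min\{\log k,\sqrt{\log n}\}$, then $D_r(n,k)=n(k-1)-\binom k2$.
\item If $r\ge\log\log(2n/k)+C\sqrt{\log(1/\eta)}$, then $D_r(n,k)\le(1+\eta)A(n,k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The whole trade-off]\label{cor:window}
For all $2\le k\le n$ and $0<\eta\le\frac12$ there is an $r_0$ such that $|D_r-F_r|\le\eta F_r$ for $r<r_0$, and $A\le D_r\le(1+\eta)A$ for $r\ge r_0+C'\sqrt{\log(1/\eta)}$. Here $C'$ is an absolute constant.
\end{corollary}

Two questions remain open. At the transitional values of $r$ omitted by Corollary~\ref{cor:window}, we know $D_r$ within a factor of $3$ but do not determine its leading constant. We also do not know whether the number of rounds in Theorem~\ref{thm:exact}(1) is optimal for large $k$. For $k\le(\log n)^{O(1)}$, Theorems~\ref{thm:sharp} and~\ref{thm:exact} and \eqref{eq:adaptive} show that attaining $A$ takes $\Theta(\min\{k,\log\log n\})$ rounds.

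\subsubsection{Subset Queries}

A \emph{strong subset query} on a set $S$ returns the restriction of $\cP$ to $S$. The bounds of \cite{BMS25} for these queries have the same gap of $r$ as \eqref{eq:BMS}. We close it as well.

\begin{theorem}[Strong subset queries]\label{thm:strong}
For all $r\ge1$ and $2\le k,s\le n$, the deterministic $r$-round query complexity with strong subset queries of size at most $s$ is
\[
\Theta\Big(\frac{D_r(n,k)}{s^2}+\frac ns\Big),
\]
where the implied constants are absolute.
\end{theorem}

\subsection{Additional Related Work}

Recursion on blocks, and adversaries based on Tur\'an's theorem, go back to Valiant's work on finding a maximum in parallel \cite{Val75}. Devanny, Goodrich, and Jetviroj \cite{DGJ16} studied partition learning in Valiant's model under the name \emph{equivalence class sorting}. They obtained $O(k+\log\log n)$ rounds of $n$ queries each. DePavia, Medrano Mart\'in del Campo, and Tani \cite{DMT24} treat the one-round case and note that $k-1$ rounds suffice for the optimal number of queries. Learning a hidden matching one pair at a time, which is the sequential version of our Lemma~\ref{lem:matching}, is studied in \cite{MSZ25}.

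Randomized algorithms behave differently. Chakrabarty, Dudeja, and Saulpic \cite{CDS26} showed that three rounds and $O(nk\log n)$ queries suffice, while two rounds still need $\Omega(n^{4/3}k^{2/3})$ queries. They also study the case of unknown $k$. All algorithms in this paper are deterministic and know $k$.

\section{Lower Bound for Pair Queries}\label{sec:LB}

Here we prove the first inequality of Theorem~\ref{thm:sharp}. We use Tur\'an's theorem in the following standard form.

\begin{theorem}[Tur\'an]\label{thm:turan}
A graph with $z\ge1$ vertices and $e$ edges has an independent set of size at least $z^2/(2e+z)$.
\end{theorem}

\subsection{Proof Overview}

We keep the framework of \cite{BMS25}. The adversary maintains a shrinking set of elements that have only received the answer ``no''. In each round it moves the survivors into new classes. In the last round the algorithm must query every pair of survivors, because an unqueried pair could form either one new class or two.

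We make two changes. First, the adversary of \cite{BMS25} opens about $k/r$ classes in every round. But the influence of round $i$ on the final bound decays like $2^{-i}$, so early rounds should get more classes. We open $a_i$ classes in round $i$, following an optimal schedule. Second, the survivors are not extracted one independent set at a time. We take a largest $a_i$-colorable set and count the queries that are left behind. These sets of queries are disjoint for different rounds, and the next lemma counts them with the right leading constant. It is proved in Section~\ref{sec:deferred}.

\begin{lemma}[Largest colorable set]\label{lem:color}
Let $G$ be a graph on $m\ge1$ vertices, let $a\ge1$, and let $W$ be a largest set of vertices inducing an $a$-colorable subgraph. If $u=|W|$, then the number of edges not contained in $W$ is at least
\[
\frac{am^2}{2u}-\frac{au}2-\frac{m-u}2.
\]
\end{lemma}

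\subsection{Proof of the Lower Bound in Theorem~\ref{thm:sharp}}

We may assume $k\ge r+2$. Fix a correct $r$-round algorithm and a schedule $a_1,\dots,a_r$ attaining the maximum in \eqref{eq:F}. Let $S_0=U$ and $\cP_0=\{U\}$, and let $G_0$ be the empty graph on $U$. For $i=1,\dots,r$ define the following.
\begin{itemize}
\item $G_i$ is the graph of pairs queried in the first $i$ rounds on input $\cP_{i-1}$.
\item $S_i$ is a largest subset of $S_{i-1}$ that induces an $a_i$-colorable subgraph of $G_i$.
\item If $i<r$, then $\cP_i$ is obtained by deleting $S_i$ from the classes of $\cP_{i-1}$ and adding, as new classes, the color classes of a proper $a_i$-coloring of $G_i[S_i]$. Empty classes are dropped.
\end{itemize}
Each $S_i$ is nonempty, and every $\cP_i$ has at most $1+a_1+\dots+a_{r-1}\le k-2$ classes.

\begin{claim}\label{clm:consistent}
For $0\le i<r$, every edge of $G_i$ with an endpoint in $S_i$ joins two different classes of $\cP_i$. Moreover, on input $\cP_i$ the first $i$ rounds query exactly the edges of $G_i$. In particular, $G_i\subseteq G_{i+1}$.
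\end{claim}

\begin{proof}
The case $i=0$ is trivial, so let $i\ge1$ and use induction. A class of $\cP_i$ that meets $S_i$ is independent in $G_i$, which gives the first statement. Now take an edge of $G_{i-1}\subseteq G_i$. If it avoids $S_i$, it has the same answer under $\cP_{i-1}$ and $\cP_i$. If it meets $S_i\subseteq S_{i-1}$, its answer is ``no'' under both. So the two inputs give the same answers in the first $i-1$ rounds, and hence lead to the same queries in the first $i$ rounds.
\end{proof}

\begin{claim}\label{clm:clique}
$S_{r-1}$ is a clique of $G_r$. Hence $|S_r|=1$.
\end{claim}

\begin{proof}
Suppose that distinct $x,y\in S_{r-1}$ are not adjacent in $G_r$. Remove them from their classes in $\cP_{r-1}$, and add either the class $\{x,y\}$ or the two classes $\{x\},\{y\}$. Both partitions have at most $k$ classes. By Claim~\ref{clm:consistent}, both agree with $\cP_{r-1}$ on the edges of $G_{r-1}$, so on both the algorithm queries exactly $G_r$. They differ only on the unqueried pair $\{x,y\}$, so the algorithm errs on one of them. The last statement follows because $a_r=1$.
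\end{proof}

Put $n_i=|S_i|$, so that $n_0=n$ and $n_r=1$. Let $E_i$ be the set of edges of $G_i$ that are contained in $S_{i-1}$ but not in $S_i$. The sets $E_1,\dots,E_r$ are disjoint, and all their edges are queried on input $\cP_{r-1}$. Applying Lemma~\ref{lem:color} to each $G_i[S_{i-1}]$, the number of queries on this input is at least
\[
\sum_{i=1}^r\frac{a_in_{i-1}^2}{2n_i}-\sum_{i=1}^r\frac{a_in_i}2-\frac{n-1}2\ \ge\ \sum_{i=1}^r\frac{a_in_{i-1}^2}{2n_i}-\frac{n(k-1)}2.
\]
By the AM--GM inequality with weights $w_i$,
\[
\sum_{i=1}^r\frac{a_in_{i-1}^2}{2n_i}\ \ge\ \prod_{i=1}^r\Big(\frac{a_in_{i-1}^2}{2w_in_i}\Big)^{w_i}=\frac12\,n^{1+\eps}\prod_{i=1}^r\Big(\frac{a_i}{w_i}\Big)^{w_i}=F_r(n,k).
\]
Here the powers of $n_1,\dots,n_{r-1}$ cancel because $w_i=2w_{i+1}$, and $2w_1=1+\eps$. This proves the lower bound. \qed

\subsection{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
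Let $z=m-u$. If $z=0$ the bound is $0$, so assume $z\ge1$. Fix a proper $a$-coloring of $G[W]$. Every vertex outside $W$ has a neighbor of each color, since otherwise it could be added to $W$. This gives $az$ edges with exactly one endpoint in $W$.

An independent set outside $W$ has size at most $u/a$, since otherwise it could replace the smallest color class. By Theorem~\ref{thm:turan}, at least $az^2/(2u)-z/2$ edges have no endpoint in $W$. Finally, $az+az^2/(2u)=a(m^2-u^2)/(2u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
For $r=1$ we have $F_1(x,k)=x^2/2$, and the bounds hold. Let $r\ge2$. Then $w_r=\eps$ and $\sum_{i<r}w_i=1-\eps$.

For the lower bound, take $a_i=\lceil\kappa w_i/(1-\eps)\rceil$ for $i<r$. Their sum is an integer smaller than $\kappa+r-1=k-2$, so with $a_r=1$ they form a schedule. Its product in \eqref{eq:F} is at least $(\kappa/(1-\eps))^{1-\eps}\eps^{-\eps}=2c_r\kappa^{1-\eps}$.

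Now take any schedule. Each $a_i$ is at most $\kappa$ and $a_r=1$, so $\prod_i a_i^{w_i}\le\kappa^{1-\eps}$. Also $w_i\ge2^{-i}$ and $\sum_i iw_i=(2^{r+1}-r-2)/(2^r-1)\le2$, so $\prod_i w_i^{-w_i}\le4$. This gives the first upper bound. For the second, AM--GM gives
\[
\prod_{i<r}(a_i/w_i)^{w_i/(1-\eps)}\le\frac1{1-\eps}\sum_{i<r}a_i\le\frac k{1-\eps},
\]
so the product in \eqref{eq:F} is at most $2c_rk^{1-\eps}$.
\end{proof}

\section{Low-Round Algorithm using Pair Queries}\label{sec:UB}

We now prove the second inequality of Theorem~\ref{thm:sharp}. As in \cite{BMS25}, each round splits the remaining elements into blocks, queries all pairs inside each block, and keeps one representative per class in each block. On its own, this lets the same $k$ classes appear in every block of every round. To prevent that, we make the largest set of representatives into \emph{pivots}. In the next round, alongside the new block queries, we compare all remaining elements with these pivots and remove their classes for good. (Comparing with known representatives is also the basic step in \cite{RS07,CDS26}.) So if some block keeps $a$ representatives, then $a$ of the $k$ classes are used up. This is the budget that a schedule describes.

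The number of blocks comes from a recursion for $F_r$.

\begin{claim}\label{clm:recursion}
For $r\ge2$, $k\ge r+2$ and $x>0$, there is a real number $b=b_r(x,k)>0$ such that
\[
\frac{x^2}{2b}+\max_{a\in\{1,2,\dots\}}F_{r-1}(ab,k-a)=F_r(x,k).
\]
\end{claim}

\begin{proof}
Let $\omega=w_1$. The weights for $r-1$ rounds are $w_i/(1-\omega)$ for $2\le i\le r$, and $1+\eps(r-1)=\omega/(1-\omega)$. An $(r,k)$-schedule is a positive integer $a$ followed by an $(r-1,k-a)$-schedule. Hence the left side equals $\omega Y(b)+(1-\omega)Z(b)$, where
\[
Y(b)=\frac{x^2}{2\omega b},\qquad Z(b)=\frac12\max_{(r,k)\text{-schedules}}\Big((a_1b)^{\omega}\prod_{i=2}^r(a_i/w_i)^{w_i}\Big)^{1/(1-\omega)}.
\]
As $b$ grows, $Y$ decreases from $\infty$ to $0$ and $Z$ increases from $0$ to $\infty$. Choose $b$ with $Y(b)=Z(b)$. The left side then equals $Y(b)^\omega Z(b)^{1-\omega}$, which is $F_r(x,k)$.
\end{proof}

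Pivots always lie in distinct classes, and we number them in the order in which they are chosen. To \emph{filter $S$ by $P$} is to query the pairs in $S\times P$ and remove from $S$ each element that shares a class with a pivot in $P$. The pairs involving the $k$-th pivot are not queried, because its class contains every element that matches no other pivot.

\begin{framed}
\noindent\textbf{Algorithm 1:} $\Learn(S,P,h,r)$

\smallskip\noindent
\textbf{Input:} The newest pivots $P$. A set $S$ of non-pivots that avoids the classes of all older pivots. The number $h=k-(\text{number of pivots so far})$. The number $r\ge1$ of rounds left.
\begin{enumerate}\setlength\itemsep{0pt}
\item If $S=\emptyset$, stop.
\item If $h\le r$, filter $S$ by $P$. Then, while $S\ne\emptyset$, move one element of $S$ to the pivots and filter $S$ by it. Stop.
\item If $r=1$, query all pairs in $S$ and, in the same round, filter $S$ by $P$. Stop.
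\item Let $b=b_r(|S|,h+1)$ and $t=\lceil|S|/b\rceil$. Split $S$ into $\lceil|S|/t\rceil$ blocks of size at most $t$.
\item In one round, query all pairs inside each block and filter $S$ by $P$.
\item Reduce each block to one representative of each class that remains in it. Make a largest reduced block the new set of pivots $P'$, and let $S'$ be the union of the other reduced blocks.
\item Call $\Learn(S',P',h-|P'|,r-1)$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Choose any $v\in U$ as the first pivot and call $\Learn(U\setminus\{v\},\{v\},k-1,r)$. Every discarded element is known to share a class with a pivot or a representative, so the algorithm recovers the partition. Step 2 takes at most $\max\{1,h\}\le r$ rounds, since the $k$-th pivot needs no queries. So at most $r$ rounds are used.

In filtering, the $i$-th pivot is compared with at most $n-i$ elements, and the $k$-th with none. Filtering therefore costs at most $A(n,k)$ queries in total.

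We show by induction on $r$ that a call makes at most $F_r(|S|,h+1)$ other queries, including those of its recursive calls. Steps 1 and 2 make none. In Step 3 we have $h\ge2$, so $\binom{|S|}2\le F_1(|S|,h+1)$. In the remaining case $r\ge2$ and $h+1\ge r+2$, so $b$ is defined. The blocks cost at most $|S|(t-1)/2\le|S|^2/(2b)$ queries. Let $a=|P'|$. Then
\begin{equation}\label{eq:shrink}
|S'|\le a\big(\lceil|S|/t\rceil-1\big)\le a|S|/t\le ab.
\end{equation}
If $a=0$ the recursive call is free. Otherwise, by induction, it makes at most $F_{r-1}(ab,h+1-a)$ non-filtering queries. Claim~\ref{clm:recursion} completes the induction. The total is at most $A(n,k)+F_r(n,k)$.
\end{proof}

The assumption $k\le n$ was used only to write the cost of filtering as $A(n,k)$. So, by Lemma~\ref{lem:estimates}, for all $m,h,q\ge1$ the algorithm learns a partition of $m$ elements into at most $h$ classes in $q$ rounds, with a number of queries at most
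\begin{equation}\label{eq:crude}
mh+2m^{1+\eps(q)}h^{1-\eps(q)}.
\end{equation}

\section{Attaining the Adaptive Optimum in Few Rounds}\label{sec:exact}

\subsection{Proof Overview of Theorem~\ref{thm:exact}}

We compare our cost with the budget $A$ of the sequential algorithm. Suppose that at most $h$ classes have no pivot yet. Query all pairs inside several blocks of size $h$, and take new pivots from the block that meets the most classes. Suppose that the bound $h$ now drops to $h'$. Then each block contained at least $h'$ duplicates, and a calculation shows that each block puts us at least $\binom{h'}2$ queries ahead of the budget.

This calculation assumes that we later make full use of the ``no'' answers inside each block when we match its representatives to the pivots. That is easy to do sequentially. Lemma~\ref{lem:matching} below does it in $O(j)$ rounds and wastes only $O(2^{-j}h^2)$ queries per block. So the gain from one block pays for the waste of $\Omega(2^j)$ blocks of size $h'$ in the next phase. Starting from one block, we reach all elements in $O((\log n)/j)$ phases. The matching is postponed and done for all phases in parallel, so this takes $O(j+(\log n)/j)$ rounds. Few elements are then left, and the unspent gains pay for running Algorithm 1 on them.

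Call a set \emph{rainbow} if its elements lie in distinct classes. For disjoint rainbow sets $X$ and $Y$, a \emph{match} is a pair in $X\times Y$ whose elements share a class. Each element is in at most one match. We prove the following lemma in Section~\ref{sec:matching}.

\begin{lemma}[Matching in few rounds]\label{lem:matching}
Let $j\ge0$ and $m\ge1$ be integers. Suppose that the disjoint rainbow sets $X,Y$ are known to have at least $m-1$ matches. Then all their matches can be found in $2j+1$ rounds with at most $|X||Y|-(1-2^{-j})\binom m2$ queries.
\end{lemma}

\subsection{The Potential}

The algorithm maintains a sequence of pivots in distinct classes, and $h$ always denotes $k$ minus the number of pivots. It also maintains disjoint rainbow sets of non-pivots, called \emph{groups}. Empty groups are dropped. Every other element is known to share a class with a pivot or a member of a group.

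Each group $X$ has a \emph{level} $\ell_X\ge h$, meaning that $X$ is known to avoid the classes of the first $k-\ell_X$ pivots. In particular $|X|\le\ell_X$. The group is \emph{current} if $\ell_X=h$. For $0\le x\le\ell$ define
\[
\phi(\ell,x):=\sum_{i=1}^x(\ell-i)=x\ell-\binom{x+1}2=\binom\ell2-\binom{\ell-x}2.
\]
This is nonnegative and nondecreasing in $x$. If $Q$ queries have been made so far, let
\[
\Psi:=Q+\sum_{\text{groups }X}\phi(\ell_X,|X|)-\binom h2.
\]
Initially there are no pivots and each element is a singleton group of level $k$, so $\Psi=A(n,k)$. We use three operations.

\paragraph{Merge.}
Take a block of $t\le h$ current singletons and query all $\binom t2$ pairs. Replace the singletons by one current group with one representative of each of the $x$ classes found. Since $t\phi(h,1)-\binom t2=\phi(h,t)$, the value of $\Psi$ decreases by $\phi(h,t)-\phi(h,x)\ge0$. If the block is \emph{full}, meaning $t=h$, the decrease is $\binom{h-x}2$.

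\paragraph{Promote.}
Turn the $x$ elements of a current group into pivots. This needs no queries. It leaves $\Psi$ unchanged, because $\phi(h,x)=\binom h2-\binom{h-x}2$.

\paragraph{Update.}
Make a group current by finding and removing its elements that share a class with a pivot.

\begin{claim}\label{clm:update}
A singleton can be updated in one round without increasing $\Psi$. For any $j\ge1$, a group of level $\ell$ can be updated in $2j+1$ rounds so that $\Psi$ increases by at most
\[
\Big\lfloor2^{-j}\binom{\ell+1}2\Big\rfloor\le3\cdot2^{-j}\binom\ell2.
\]
\end{claim}

\begin{proof}
Let the group $X$ have size $x$ and level $\ell$, and let $Y$ be the last $\ell-h$ pivots. We must find the matches between $X$ and $Y$. At most $\min\{x,h\}$ elements of $X$ will remain.

If $x\le h$, query all of $X\times Y$. This costs $x(\ell-h)=\phi(\ell,x)-\phi(h,x)$, so $\Psi$ does not increase. If $x=1$ and $h=0$, then $\ell-1=\phi(\ell,1)$ queries in one round suffice. These two cases include all singletons.

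If $x>h$, there are at least $x-h$ matches. Apply Lemma~\ref{lem:matching} with $m=x-h+1\le\ell+1$. Expanding both sides shows that
\[
x(\ell-h)-\binom m2=\phi(\ell,x)-\phi(h,h).
\]
So the integer $\Psi$ increases by at most $\lfloor2^{-j}\binom m2\rfloor$. The inequality in the claim holds for $\ell=1$ because its left side is $0$, and for $\ell\ge2$ because $\ell+1\le3(\ell-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:window}}

Algorithm 2 has integer parameters $b\ge1$ and $j\ge9$ and a real parameter $1\le g\le n/2$. Let $B=2^{j-8}$, and let $T$ be the least positive integer with $bB^{T-1}g\ge n$. Updates use Claim~\ref{clm:update} with this $j$. Operations on different blocks or groups run in parallel.

\begin{framed}
\noindent\textbf{Algorithm 2:} $\Reinvest(b,j,g)$

\smallskip\noindent
\textbf{Stage 1.} Initially all singletons are \emph{fresh}. For $i=1,\dots,T$, as long as fresh singletons remain, run phase $i$:
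\begin{enumerate}\setlength\itemsep{0pt}
\item Split the fresh singletons into blocks of size $h$, the last of which may be smaller. Merge the first $bB^{i-1}$ blocks, or all of them if there are fewer. The resulting groups are not fresh.
\item Promote a largest of the resulting groups. Call the others \emph{shelved}.
\item Update the fresh singletons, but not the shelved groups.
\end{enumerate}
\textbf{Stage 2.} Update all groups. Then repeat $40$ times: if a shelved group remains, promote a largest one and update all groups.

\smallskip\noindent
\textbf{Stage 3.} Let $R$ be the union of all groups. Learn its partition into at most $h$ classes by Algorithm 1, using $q=\lceil\log\log(2n/g)\rceil$ rounds.
\end{framed}

\begin{lemma}\label{lem:reinvest}
Algorithm 2 learns the partition in at most $2T+41(2j+1)+q$ rounds with at most $A(n,k)+\Delta_1+\Delta_2$ queries, where
\[
\Delta_1=41(b-1)\lfloor2^{-j}k^2\rfloor,\qquad \Delta_2=\begin{cases}0&\text{if }g=1,\\5ng&\text{if }g>1.\end{cases}
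\]
\end{lemma}

\begin{proof}
Fresh singletons are current at the start of each phase, so $h\ge1$ there and the operations are valid. All groups are current in Stage 3. Hence $R$ avoids the classes of the pivots, and its partition determines that of $U$. Each phase takes at most two rounds, which gives the bound on rounds.

\emph{Cost of Stages 1 and 2.} Let $h_i$ be the value of $h$ after phase $i$, with $h_0=k$, and let $f_i$ be the number of full blocks merged in phase $i$. Since $n\ge k$, we have $f_1\ge1$. Let $L$ be the last phase with $f_L\ge1$, and put $f=f_1+\dots+f_L$.

If fresh singletons remain after phase $i$, then $f_i=bB^{i-1}$. Hence $f_i\le Bf_{i-1}$ for $2\le i\le L$. Phase $i$ merges at most $f_i+1$ blocks, so it shelves at most $f_i$ groups, each of level $h_{i-1}$. In particular, nothing is shelved after phase $L$. Phase 1 shelves at most $b-1$ groups.

The largest group formed in phase $i$ has size $h_{i-1}-h_i$. So the merges of phase $i$ decrease $\Psi$ by at least
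\[
\Gamma_i:=f_i\binom{h_i}2.
\]
Only updates of shelved groups can increase $\Psi$, and each shelved group is updated at most $41$ times. By Claim~\ref{clm:update}, the groups shelved in phase 1 contribute at most $\Delta_1$. Those shelved in phase $i$, for $2\le i\le L$, contribute at most
\[
123\cdot2^{-j}f_i\binom{h_{i-1}}2\le123\cdot2^{-j}B\,\Gamma_{i-1}\le\frac12\Gamma_{i-1}.
\]
Since $h_i\ge h_L$ for $i\le L$ and $f_L\ge1$, at the end of Stage 2 we have
\[
\Psi\le A+\Delta_1-\frac12\sum_{i<L}\Gamma_i-\Gamma_L\le A+\Delta_1-\frac{f+1}2\binom{h_L}2.
\]
At that time also $Q\le\Psi+\binom h2\le\Psi+\binom{h_L}2$. Therefore
\begin{equation}\label{eq:surplus}
Q\le A+\Delta_1-\frac{f-1}2\binom{h_L}2.
\end{equation}

\emph{Cost of Stage 3.} If $R=\emptyset$ we are done by \eqref{eq:surplus}. So assume $R\ne\emptyset$, which implies $h\ge1$. The choice of $q$ gives $(n/g)^{\eps(q)}\le2$. By \eqref{eq:crude}, Stage 3 costs at most
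\[
|R|h+4|R|g^{\eps(q)}h^{1-\eps(q)}\le5|R|\max\{g,h\}.
\]
If $h<g$, then $g>1$ and this is at most $\Delta_2$.

Suppose $h\ge g$. No fresh singleton survived Stage 1, since otherwise phase $T$ would have merged $bB^{T-1}h_{T-1}\ge n$ other elements. So $R$ is a union of shelved groups, and all $40$ promotions of Stage 2 took place. The promoted groups have total size at most $h_L$. Hence $h_L\ge40$, and one of them has size at most $h_L/40$. It was a largest group when it was promoted, and groups only shrink, so every remaining group has size at most $h_L/40$. At most $f-1$ groups remain. Thus Stage 3 costs at most
\[
5\,(f-1)\frac{h_L}{40}\,h_L\le\frac{f-1}2\binom{h_L}2,
\]
and adding \eqref{eq:surplus} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For part (1) take $g=1$, so that $\Delta_2=0$ and $q\le\log\log n+2$. There are two ways to make $\Delta_1=0$. With $b=1$ and $j=8+\lceil\sqrt{\log n}\rceil$, we have $T=O(\sqrt{\log n})$. With $b=n$ and $j=9+\lceil2\log k\rceil$, we have $T=1$. The better of these choices, together with \eqref{eq:adaptive}, proves part (1).

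For part (2) take $g=\max\{1,\eta k\}$, $b=\lceil\eta n/k\rceil$ and $j=8+\lceil\sqrt{\log(1/\eta)}\rceil$. Then $bg\ge\eta^2n$, so $T=O(\sqrt{\log(1/\eta)})$. Also
\[
q\le\log\log(2n/k)+\log\big(1+\log(1/\eta)\big)+1.
\]
Finally, $\Delta_1+\Delta_2\le6\eta nk\le24\eta A$. Replacing $\eta$ by $\eta/24$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Let $r_0$ be the least $r\ge1$ with $F_r<A/\eta$. For $r<r_0$, Theorem~\ref{thm:sharp} gives $|D_r-F_r|\le A\le\eta F_r$.

Let $\lambda=(n/k)^{\eps(r_0)}$. If $\lambda\le16/\eta^4$, then $\log\log(2n/k)\le r_0+O(\log\log(2/\eta))$, and Theorem~\ref{thm:exact}(2) gives the second statement. Suppose $\lambda>16/\eta^4$. Since $\eps(r_0+1)\le\eps(r_0)/2$, Lemma~\ref{lem:estimates} gives
\[
F_{r_0+1}\le4\lambda^{-1/2}F_{r_0}\le\eta A.
\]
(This is trivial when $F_{r_0+1}=0$.) By Theorem~\ref{thm:sharp}, $D_r\le D_{r_0+1}\le(1+\eta)A$ for all $r>r_0$.
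\end{proof}

\subsection{Matching in Few Rounds: Proof of Lemma~\ref{lem:matching}}\label{sec:matching}

We use induction on $j$ and count the pairs of $X\times Y$ that are \emph{saved}, meaning never queried. No pair will be queried twice. If $j=0$ or $m=1$, query all pairs.

Otherwise let $\alpha=\lfloor m/2\rfloor$ and $\beta=\lceil m/2\rceil$, so that $1\le\alpha\le\beta\le m-1\le\min\{|X|,|Y|\}$. Split $X=X_0\sqcup X_1$ and $Y=Y_0\sqcup Y_1$ with $|X_1|=\alpha$ and $|Y_1|=\beta$. In the first round query $X_0\times Y_0$, and suppose that $z$ matches are found. Delete their elements, leaving $X_0'$ and $Y_0'$. This saves $z\alpha+z\beta=zm$ pairs. If $z\ge\alpha$, then $zm\ge\binom m2$, and we finish by querying all remaining pairs in one round. So assume $z<\alpha$.

At most $\alpha$ matches use $X_1$. Hence $X_0'$ and $Y_1$ have at least $m-1-\alpha-z=\beta-z-1$ matches. Likewise, $X_1$ and $Y_0'$ have at least $\alpha-z-1$ matches. Solve these two instances in parallel by induction, in $2j-1$ rounds. With $\theta=1-2^{-(j-1)}$, this saves at least $\theta\binom{\beta-z}2+\theta\binom{\alpha-z}2$ more pairs.

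Only $X_1\times Y_1$ is left, and each of $X_1,Y_1$ has at most $z+1$ unmatched elements. We claim that one more round with at most $z(z+1)$ queries suffices. This is clear if one side has at most $z$ unmatched elements. If both have $z+1$, then exactly $z+(\beta-z-1)+(\alpha-z-1)=m-z-2$ matches have been found. At least $z+1$ are still missing, so the unmatched elements of $X_1$ and $Y_1$ are perfectly matched to each other. We may then skip the queries of one of these elements and find its partner by elimination.

In total we save at least
\[
\big(zm-z(z+1)\big)+\theta\binom{\alpha-z}2+\theta\binom{\beta-z}2+\alpha\beta
\]
pairs. The first term equals $\binom\alpha2-\binom{\alpha-z}2+\binom\beta2-\binom{\beta-z}2$, which is nonnegative, so multiplying it by $\theta$ can only lower the sum. Since $\alpha\beta\ge\frac12\binom m2$, we save at least
\[
\theta\binom\alpha2+\theta\binom\beta2+\alpha\beta=\theta\binom m2+(1-\theta)\alpha\beta\ge\frac{1+\theta}2\binom m2=(1-2^{-j})\binom m2
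\]
pairs, in at most $2j+1$ rounds. \qed

\section{Strong Subset Queries}\label{sec:strong}

As in \cite{BMS25}, the lower bound comes from simulation by pair queries, and the upper bound from covering pairs by subsets. The one new point is to keep all blocks large, so that the term $n/s$ is not paid again in every round.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
A strong query can be replaced by $\binom s2$ pair queries in the same round, so $D_r(n,k)/\binom s2$ queries are needed. On the input with a single class, every element must appear in some query, since otherwise it could be a singleton class. So $n/s$ queries are needed as well.

For the upper bound, cut two sets $X,Y$ into pieces of size at most $\lfloor s/2\rfloor$ and query the union of each piece of $X$ with each piece of $Y$. This answers all pairs in $X\times Y$ in one round with $O((1+|X|/s)(1+|Y|/s))$ queries. We use this to run Algorithm 1 without Steps 2 and 3, and with block size $t=\max\{s,\lceil\tau\rceil\}$, where
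\[
\tau=\begin{cases}0&\text{if }h\le r,\\ |S|&\text{if }h>r=1,\\ |S|/b_r(|S|,h+1)&\text{if }h>r\ge2.\end{cases}
\]
We stop when $S$ is empty or after the call with $r=1$. That call determines the partition, because either it has a single block, or $h\le1$ and the elements that survive filtering share a class. If the algorithm continues after a round, then $h$ has dropped by at least one. So once $h\le r$ holds, it continues to hold.

Let $n_i,p_i,\tau_i$ be the values of $|S|,|P|,\tau$ in round $i$, and note that $\sum_ip_i\le k$. Since $s\le n$, filtering in round $i$ costs $O(1+n_i/s+np_i/s^2)$ queries. A block of size $y\le t$ costs $O(1+yt/s^2)$. Since $s\le t\le s+\tau_i$, all blocks of round $i$ together cost $O(1+n_i/s+n_i\tau_i/s^2)$.

Enlarging $t$ preserves \eqref{eq:shrink}, so the induction of Section~\ref{sec:UB} gives $\sum_in_i\tau_i/2\le F_r(n,k)$. Also \eqref{eq:shrink} gives $n_{i+1}\le p_{i+1}n_i/t\le p_{i+1}n/s$, so $\sum_in_i\le n+nk/s$. Every round but the last has at least two blocks, and hence $n_i>s$. So the number of rounds is at most $1+\sum_in_i/s$. Summing over the rounds, the number of queries is
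\[
O\Big(\frac ns+\frac{nk+F_r(n,k)}{s^2}\Big),
\]
which is $O(n/s+D_r(n,k)/s^2)$ by Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
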